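# The relaxation-overlap inequality: a proof from energy transport and its breakdown at higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation-overlap inequality $\nu\le dm/z$ was proposed by Capizzi *et al.* as a link between the diagonal and off-diagonal parts of the eigenstate thermalization hypothesis (ETH). Its derivations assume either monotonic relaxation or a hydrodynamic expansion of the observable. We remove both assumptions. For finite-range Hamiltonians, using only thermal clustering and a bound on the two-point function of the energy, we prove the inequality whenever $dm<z$, together with a lower bound on the amplitude of the tail. For $dm=z$ we prove it for the peak of the correlation profile. In a diffusive chain these results cover $m=1,2$, and the amplitude of the $1/\sqrt\omega$ singularity is at least half its hydrodynamic value. We then show that, for every $m\ge3$, diffusion itself produces observables that violate the inequality.

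## I. Introduction

Conservation laws limit how quickly an isolated many-body system can relax. An observable whose equilibrium value depends on the energy density should keep some memory for as long as the energy stays nearby. Deriving this from the unitary dynamics is difficult, because the memory is a vanishing fraction of the fluctuations of the observable.

The question has a natural formulation within ETH [1], which writes the matrix elements of a local observable as

$$
\langle E_i|\mathcal O|E_j\rangle=\mathcal O(\varepsilon)\delta_{ij}+e^{-S(\varepsilon)/2}f_{\mathcal O}(\varepsilon,\omega)R_{ij}. \tag{1}
$$

Here $\varepsilon$ is the mean energy density, $\omega$ the energy difference, $S(\varepsilon)$ the entropy, and $R_{ij}$ a random variable of unit variance. Capizzi, Wang, Xu, Mazza and Poletti [2] defined the *overlap order* $m$ as the order of the first non-vanishing derivative of $\mathcal O(\varepsilon)$. They argued that, for any observable, the exponent in $\langle\mathcal O(t)\mathcal O\rangle_c\sim t^{-\nu}$ obeys

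$$
\nu\le dm/z, \tag{2}
$$

where $d$ is the dimension and $z$ the dynamical exponent. This corresponds to a singularity of $|f_{\mathcal O}|^2$ at least as strong as $|\omega|^{dm/z-1}$. The proposal has since been extended to classical spins [3] and to several charges, and compared with trapped-ion data [4].

These derivations make assumptions about the dynamics of $\mathcal O$ itself. In Refs. [2–4] its autocorrelator is taken to decrease monotonically to a finite-size plateau, reached at $t\sim L^z$. Effective field theory [5, 6] also predicts amplitudes, but postulates an expansion of $\mathcal O$ in hydrodynamic fields. Exact tails have been obtained in solvable models with noise [7].

A separate line of work generalizes the Mazur bound [8]. Prosen [9] bounded diffusion constants using quadratic charges truncated at the light cone; see also Ref. [10]. Doyon [11] truncated such charges at the hydrodynamic length $t^{1/z}$, assuming that dynamical three-point functions cluster on that length. These are the closest precedents for our method. We also use the known slowness of a spatially modulated energy [12].

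This article has two aims. The first is to derive Eq. (2) with no dynamical input other than the two-point function of the energy. The second is to show that Eq. (2) cannot hold for all observables. We are not aware of an earlier result of either kind for diffusive Hamiltonian systems.

### A. Summary of results

We work in infinite volume at inverse temperature $\beta\ge0$. The observable $\mathcal O$ is local and Hermitian, with finite overlap order $m$. Thermal averages are subtracted from $\mathcal O$ and from the energy density $h$. We write

$$
C(x,t)=\langle\mathcal O_x(t)\mathcal O\rangle,\qquad C(t)=C(0,t)=\int e^{-i\omega t}\,d\mu_{\mathcal O}(\omega).
$$

The peak of the profile, its total weight, and the low-frequency spectral weight are

$$
P(t)=\sup_x|C(x,t)|,\qquad N(t)=\sum_x|C(x,t)|,\qquad M(\omega)=\mu_{\mathcal O}([-\omega,\omega]). \tag{3}
$$

We define $\mathcal O(\varepsilon)$ as the thermal expectation value. ETH is used only to interpret the results: when it holds, $\mathcal O(\varepsilon)$ is the function in Eq. (1), and $d\mu_{\mathcal O}=e^{\beta\omega/2}|f_{\mathcal O}|^2d\omega$. With $\chi=-\partial_\beta\varepsilon>0$, the diagonal function enters through

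$$
G=\chi^m\,[\mathcal O^{(m)}(\varepsilon)]^2. \tag{4}
$$

Our two assumptions, stated in Sec. II A, are static clustering (S) and a bound (T) on energy transport, with exponent $z$ and coefficient $D$.

**Theorem 1.** *Assume (S) and (T). There is a constant $c>0$, depending only on $d,z,m$, such that the following hold.*

*(a) If $dm<z$, then*

$$
\limsup_{t\to\infty}\,(Dt)^{dm/z}\,\mathrm{Re}\,C(t)\ge cG,\qquad
\limsup_{\omega\to0^+}\,(D/\omega)^{dm/z}M(\omega)\ge cG. \tag{5}
$$

*(b) If $d(m-1)<z$, then*

$$
\limsup_{t\to\infty}\,(Dt)^{d(m-1)/z}N(t)\ge cG. \tag{6}
$$

*(c) If $m=1$ or $dm\le z$, then $P(t)=O(t^{-\nu})$ implies $\nu\le dm/z$.*

Hydrodynamics predicts $C(x,t)\simeq (G/m!)\,g_t(x)^m$, with $g_t$ the heat kernel. Equations (5) and (6) have the same dependence on $G$, $D$ and $t$. In the generic diffusive case we obtain an explicit constant.

**Theorem 2.** *Let $d=1$, and assume (T) with $z=2$. Suppose that the energy structure factor satisfies $S(k,s/D_0k^2)\to\chi e^{-s}$ as $k\to0$, for every $s>0$. Then*

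$$
\limsup_{\omega\to0^+}\frac{M(\omega)}{\sqrt\omega}\ \ge\ \frac{\chi\,[\mathcal O'(\varepsilon)]^2}{\pi\sqrt{2D_0}} . \tag{7}
$$

The right-hand side is half the hydrodynamic prediction.

Our last result, Theorem 3 in Sec. VI, is negative. In a diffusive chain with time-reversal symmetry, adding a multiple $\lambda j$ of the local energy current to a time-reversal-even observable leaves $\mathcal O(\varepsilon)$ unchanged. It adds to $C(t)$ the tail

$$
-\lambda^2\,b\,t^{-3/2},\qquad b=\frac{\chi}{4}\sqrt{\frac{D_0}{\pi}}, \tag{8}
$$

which can cancel the tail of an observable with $m=3$. Similar cancellations occur for all larger $m$. The table summarizes the diffusive chain.

| Overlap order | Prediction of Ref. [2] | This work |
|---|---|---|
| $m=1$ | $\nu\le1/2$ | Proved, with the amplitude bound (7) |
| $m=2$ | $\nu\le1$ | Proved for $P(t)$; also $N(t)\ne o(t^{-1/2})$ |
| $m\ge3$ | $\nu\le m/2$ | Violated by explicit observables |

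Section II derives Theorem 1 from two estimates, which are proved in Secs. III and IV. Section V proves Theorem 2, Sec. VI constructs the violations, and Sec. VII concludes.

## II. A lower bound on the autocorrelation function

### A. Assumptions

Let $H=\sum_xh_x$ be a translation-invariant, finite-range spin Hamiltonian on $\mathbb Z^d$, and let $\langle\cdot\rangle$ be a translation-invariant Gibbs state. Distances are measured in the maximum norm. The letter $c$ denotes positive constants that depend only on $d,z,m$ and on the exponent $\gamma$ introduced below. The letter $K$ denotes constants that may also depend on $H$, $\beta$ and $\mathcal O$. Both may change from line to line.

**(S) Clustering.** If the supports $X_1,X_2$ of $A_1,A_2$ lie on opposite sides of a coordinate slab of width $r$, then

$$
|\langle A_1A_2\rangle-\langle A_1\rangle\langle A_2\rangle|\le K\,|X_1||X_2|\,\|A_1\|\|A_2\|\,e^{-r/K}.
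$$

This holds at every non-zero temperature for $d=1$ [13], and at high temperature in every dimension [14].

Combined with the Lieb-Robinson bound [15], clustering gives a velocity $v$ such that

$$
|C(x,t)|\le Ke^{-|x|/K}\qquad\text{for } |x|\ge v(1+|t|). \tag{9}
$$

The same bound holds for any pair of local operators, so all spatial sums below converge. We define the structure factor as $S(k,t)=\mathrm{Re}\sum_x\cos(k\cdot x)\langle h_x(t)h_0\rangle$. Energy conservation gives $S(0,t)=\chi$.

**(T) Transport.** There are $z,D,t_0>0$ such that, for all $k\in[-\pi,\pi]^d$ and all $t$,

$$
S(k,0)-S(k,t)\le\chi D\,|k|^z\,(|t|+t_0).
$$

This says that energy spreads no faster than $t^{1/z}$, and it makes no reference to $\mathcal O$. For $z\le2$ it follows from the moment bound $\sum_x|x|^z|\langle h_x(t)h_0\rangle|\le K(1+|t|)$, because $1-\cos u\le2|u|^z$.

The continuity equation gives $\sum_x\langle\dot h_x\dot h_0\rangle=0$, and hence $-\partial_t^2S(k,0)=O(k^2)$. Since $S(k,t)$ is a positive-definite function of $t$,

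$$
0\le S(k,0)-S(k,t)\le K\min(1,k^2t^2). \tag{10}
$$

In particular, (T) always holds with $z=1$.

### B. The main inequality

For a Hermitian operator $B$, we define $\mu_B$ by $\langle B(t)B\rangle=\int e^{-i\omega t}d\mu_B$, and we set $\|B\|_\beta^2=\langle B^2\rangle$. Fix $0<\gamma<1$ and consider the time average

$$
[B]_T=\int_0^\infty ds\,\frac{s^{\gamma-1}e^{-s}}{\Gamma(\gamma)}\,\mathrm{Re}\langle B(Ts)B\rangle
=\int\mathrm{Re}\,(1+iT\omega)^{-\gamma}\,d\mu_B .
$$

With $W(\omega)=(1+T^2\omega^2)^{\gamma/2}$, the last form gives

$$
\cos(\pi\gamma/2)\int W^{-1}d\mu_B\ \le\ [B]_T\ \le\int W^{-1}d\mu_B. \tag{11}
$$

**Proposition.** *Assume (S) and (T). Put $\ell=(DT)^{1/z}$ and $t_1=t_0+\beta$. For all sufficiently large $T$, every convex combination $B=\sum_{|x|\le\ell}w_x\mathcal O_x$ satisfies*

$$
[B]_T+(t_1/T)^\gamma\langle B^2\rangle\ \ge\ c\,G\,(DT)^{-dm/z}. \tag{12}
$$

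To prove this, fix a smooth, real, compactly supported function $\varphi$ that equals $1$ on $[-2,2]^d$. The normalized energy fluctuation on the scale $\ell$ is

$$
Y=(\chi\ell^d)^{-1/2}\sum_x\varphi(x/\ell)\,h_x .
$$

We use $A=Y^m$ as an approximately conserved quantity. Section III shows that, for large $\ell$,

$$
\langle A^2\rangle\le c,\qquad |\langle BA\rangle|^2\ge\tfrac12\,G\,\ell^{-dm}. \tag{13}
$$

Section IV shows that, with $\theta=(1+\gamma)/2$,

$$
\|A(t)-A\|_\beta^2\le c\left(\frac{|t|+t_1}{T}\right)^{\theta}. \tag{14}
$$

A direct Mazur argument fails here. At times comparable to $T$, the error (14) is much larger than the squared overlap (13). We therefore compare the two operators frequency by frequency.

For any Hermitian $X$ we have $\|X(t)-X\|_\beta^2=2\int(1-\cos\omega t)\,d\mu_X$. Averaging over $t\in[0,\tau]$ and using $1-\sin u/u\ge\frac18\min(1,u^2)$ gives

$$
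\int\min(1,\tau^2\omega^2)\,d\mu_X\le4\sup_{0\le t\le\tau}\|X(t)-X\|_\beta^2. \tag{15}
$$

Taking $X=A$ and $\tau=T/u$, we find from Eq. (14) that

$$
\mu_A(T|\omega|\ge u)\le c\,u^{-\theta},\qquad 1\le u\le T/t_1 .
$$

We sum over the shells $2^n\le T|\omega|<2^{n+1}$. Because $\theta>\gamma$,

$$
\int_{|\omega|\le1/t_1}W\,d\mu_A\le 2\langle A^2\rangle+c\sum_{n\ge0}2^{n(\gamma-\theta)}\le c,
\qquad
\mu_A(|\omega|>1/t_1)\le c\,(t_1/T)^\gamma .
$$

Now split $\langle BA\rangle$ at $|\omega|=1/t_1$, using the spectral decomposition of the time evolution. Apply the Cauchy-Schwarz inequality to both parts, with the weight $W$ in the low-frequency part:

$$
|\langle BA\rangle|^2\le2\int W^{-1}d\mu_B\int_{|\omega|\le1/t_1}W\,d\mu_A+2\langle B^2\rangle\,\mu_A(|\omega|>1/t_1).
$$

Inserting the two preceding bounds and Eqs. (11) and (13) gives Eq. (12). ∎

### C. Proof of Theorem 1

**Part (a).** Let $p=dm/z<1$, $\gamma=(1+p)/2$ and $B=\mathcal O$. The second term in Eq. (12) is $o(T^{-p})$, so

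$$
[\mathcal O]_T\ge cG\,(DT)^{-p}\qquad\text{for all large }T. \tag{16}
$$

Suppose that $\mathrm{Re}\,C(t)\le a(Dt)^{-p}$ for all $t>t_*$, with $a>0$. Times below $t_*$ contribute $O(T^{-\gamma})$ to the average, and therefore

$$
[\mathcal O]_T\le a\,\frac{\Gamma(\gamma-p)}{\Gamma(\gamma)}\,(DT)^{-p}+O(T^{-\gamma}).
$$

Comparison with Eq. (16) gives $a\ge cG$.

Suppose instead that $M(\omega)\le a(\omega/D)^p$ for all small $\omega$. The upper bound in Eq. (11) gives

$$
[\mathcal O]_T\le\sum_{n\ge0}2^{-(n-1)\gamma}M(2^n/T)\le c\,a\,(DT)^{-p}+O(T^{-\gamma}),
$$

and again $a\ge cG$.

**Part (b).** From now on, $B$ is the uniform average of $\mathcal O_x$ over $|x|\le\ell$. This box contains at least $\ell^d$ sites, so

$$
|\langle B(t)B\rangle|\le\min\{P(t),\ \ell^{-d}N(t)\}. \tag{17}
$$

Let $p=d(m-1)/z<1$ and $\gamma=(1+p)/2$. Multiplying Eq. (12) by $\ell^d$ gives

$$
\int_0^\infty ds\,\frac{s^{\gamma-1}e^{-s}}{\Gamma(\gamma)}\,N(Ts)\ge cG\,(DT)^{-p}-O(T^{-\gamma}).
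$$

By Eq. (9), $N$ is bounded on bounded time intervals. The argument of part (a) now yields Eq. (6).

**Part (c).** The case $dm<z$ follows from part (a), since $P\ge|C|$.

For $m=1$, Eqs. (12) and (17) give $\liminf_{T\to\infty}\ell^d[B]_T>0$. Moreover,

$$
\ell^d|\langle B(t)B\rangle|\le\ell^d\langle B^2\rangle\le N(0).
$$

If $P(t)=o(t^{-d/z})$, then $\ell^d\langle B(Ts)B\rangle\to0$ for every $s>0$. Dominated convergence gives $\ell^d[B]_T\to0$, a contradiction.

Finally, let $dm=z$, and suppose that $P(t)\le K(1+t)^{-\nu}$ with $\nu>1$. By decreasing $\nu$ we may assume $\nu<3/2$. Equation (9) then gives $N(t)\le K(1+t)^{d-\nu}$.

Take $1/2<\gamma<1$, so that $\gamma+d-\nu>0$. In Eq. (17), use the bound by $N$ for $t<\ell$ and the bound by $P$ for $t>\ell$:

$$
[B]_T\le KT^{-\gamma}\left(\ell^{-d}\int_0^\ell t^{\gamma-1}(1+t)^{d-\nu}dt+\int_\ell^\infty t^{\gamma-1-\nu}dt\right)\le KT^{-\gamma}\ell^{\gamma-\nu}.
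$$

The second term in Eq. (12) is $O(T^{-\gamma}\ell^{-d})$, which is smaller. Hence $\ell^{-z}\le K\ell^{-z\gamma+\gamma-\nu}$ for all large $\ell$, which requires $\nu\le\gamma+z(1-\gamma)$. Letting $\gamma\to1$ contradicts $\nu>1$. ∎

## III. Overlap with the local energy

This section proves Eq. (13), which involves only static quantities.

We define ordered cumulants $\langle A_1;\dots;A_n\rangle$ by the usual sum over set partitions, keeping the original operator order within each block. Let the $A_i$ be translates of fixed local operators, placed on a set of points of diameter $\Delta$.

For large $\Delta$, some coordinate slab of width at least $\Delta/(n-1)-K$ divides these operators into two non-empty, mutually commuting groups. By (S), all moments factorize between the groups up to exponentially small terms. The cumulant would vanish if the factorization were exact. Therefore, for each fixed $n$,

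$$
|\langle A_1;\dots;A_n\rangle|\le Ke^{-\Delta/K}. \tag{18}
$$

The $n$-th cumulant of $Y$ is thus $O(\ell^{d-nd/2})$. The first cumulant vanishes, and the second tends to $\int\varphi^2$. Every moment of $Y$ converges to the corresponding Gaussian moment, which depends only on $\varphi$. This proves the first part of Eq. (13).

The sums of cumulants are the thermodynamic derivatives:

$$
\kappa_n=\sum_{x_1,\dots,x_n}\langle\mathcal O;h_{x_1};\dots;h_{x_n}\rangle=(-\partial_\beta)^n\langle\mathcal O\rangle .
$$

As noted in Ref. [2], overlap order $m$ means that $\kappa_n=0$ for $1\le n<m$. The chain rule then gives $\kappa_m=\chi^m\mathcal O^{(m)}(\varepsilon)$.

If $|x|\le\ell$, the profile $\varphi(\cdot/\ell)$ equals $1$ within distance $\ell$ of $x$. By Eq. (18), the cumulant with $n$ copies of $Y$ is

$$
\langle\mathcal O_x;Y;\dots;Y\rangle=(\chi\ell^d)^{-n/2}\left(\kappa_n+O(e^{-\ell/K})\right).
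$$

In the partition expansion of $\langle\mathcal O_xY^m\rangle$, we single out the block containing $\mathcal O_x$:

$$
\langle\mathcal O_xY^m\rangle=\sum_{n=1}^m\binom mn\langle\mathcal O_x;\underbrace{Y;\dots;Y}_{n}\rangle\,\langle Y^{m-n}\rangle=(\chi\ell^d)^{-m/2}\left(\kappa_m+o(1)\right).
$$

This holds uniformly for $|x|\le\ell$. Since $\kappa_m^2/\chi^m=G$, the second part of Eq. (13) follows.

## IV. Slow relaxation of the powers of the local energy

Equation (14) concerns a $2m$-point function of the energy density. We now derive it from the two-point bound (T) and the static moments of $Y$.

### A. The first power

Let $F(k)=\sum_x\varphi(x/\ell)e^{ik\cdot x}$. Repeated summation by parts gives $|F(k)|\le c\,\ell^d(1+\ell|k|)^{-d-z}$ on the Brillouin zone. By (T),

$$
\|Y(t)-Y\|_\beta^2=\frac{2}{\chi\ell^d}\int\frac{d^dk}{(2\pi)^d}\,|F(k)|^2\,[S(k,0)-S(k,t)]\le c\,\frac{|t|+t_0}{T}. \tag{19}
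$$

### B. Higher powers

If $Y(t)$ and $Y$ commuted, Hölder's inequality would finish the proof. We reduce to that situation by letting one operator act from the left and the other from the right, a device that goes back to Connes [16].

Represent the thermal state by a vector $\Omega$, with $X(t)\Omega=e^{i\mathcal Lt}X\Omega$. In finite volume, $\Omega=\rho^{1/2}$, the scalar product is the Hilbert-Schmidt one, and $\mathcal L=[H,\cdot\,]$. Let $\tilde Y$ denote right multiplication by $Y$. In infinite volume, $\tilde Y=JYJ$, with $J$ the modular conjugation.

We use three standard properties [17]:

- $\tilde Y$ is Hermitian and commutes with every $Y(t)$.
- $\tilde Y$ has the same distribution as $Y$ in the state $\Omega$.
- $\tilde Y\Omega=e^{-\beta\mathcal L/2}Y\Omega$.

The Kubo-Martin-Schwinger relation reads $d\mu_Y(-\omega)=e^{-\beta\omega}d\mu_Y(\omega)$. It implies

$$
\|(Y-\tilde Y)\Omega\|^2=2\int_{\omega>0}(1-e^{-\beta\omega/2})^2d\mu_Y\le2\int\min(1,\beta^2\omega^2/4)\,d\mu_Y\le c\,\frac{t_1}{T}. \tag{20}
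$$

The last step uses Eqs. (15) and (19).

The commuting pair $Y(t),\tilde Y$ has an ordinary joint probability distribution in $\Omega$. Call the corresponding random variables $y$ and $\tilde y$. Each has the equilibrium distribution of $Y$, and Eqs. (19) and (20) give

$$
\mathbb E\,(y-\tilde y)^2\le c\,(|t|+t_1)/T .
$$

For real numbers,

$$
(y^m-\tilde y^m)^2\le m^2\,|y-\tilde y|^{2\theta}\,(|y|+|\tilde y|)^{2m-2\theta}.
$$

Hölder's inequality therefore gives

$$
\|(Y(t)^m-\tilde Y^m)\Omega\|^2\le m^2\left[\mathbb E\,(y-\tilde y)^2\right]^{\theta}\left[\mathbb E\,(|y|+|\tilde y|)^{\frac{2m-2\theta}{1-\theta}}\right]^{1-\theta}.
$$

The last factor is controlled by static moments, so by Sec. III it is at most $c$ for large $\ell$. We apply this estimate at time $t$ and at time $0$ in

$$
Y(t)^m-Y^m=(Y(t)^m-\tilde Y^m)-(Y^m-\tilde Y^m).
$$

This gives Eq. (14) and completes the proof of Theorem 1.

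## V. Amplitude of the low-frequency singularity

We now prove Theorem 2. The argument applies an inequality at each wavenumber and then integrates to a logarithmic divergence, as in Hohenberg's use of the Bogoliubov inequality [18]. We may assume $\mathcal O'(\varepsilon)\neq0$.

For $X,X'\in\{\mathcal O,h\}$, define measures $\sigma_k^{XX'}$ by

$$
\sum_x\cos(kx)\langle X_x(t)X'_0\rangle=\int e^{-i\omega t}\,d\sigma_k^{XX'}(\omega).
$$

By Bochner's theorem they form a positive semidefinite matrix. Also, $\mu_{\mathcal O}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sigma_k^{\mathcal{OO}}$. For $\eta>0$, the Cauchy-Schwarz inequality gives

$$
|\sigma_k^{\mathcal Oh}(\mathbb R)|^2\le\int\frac{d\sigma_k^{\mathcal{OO}}}{\sqrt{|\omega|+\eta}}\ \int\left(\sqrt\eta+\sqrt{|\omega|}\right)d\sigma_k^{hh}. \tag{21}
$$

As $k\to0$, we have $\sigma_k^{\mathcal Oh}(\mathbb R)\to\chi\mathcal O'(\varepsilon)$ and $\sigma_k^{hh}(\mathbb R)\to\chi$. The remaining fractional moment is

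$$
\int\sqrt{|\omega|}\,d\sigma_k^{hh}=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{S(k,0)-S(k,t)}{t^{3/2}}\,dt=\chi\sqrt{2D_0}\,|k|\,(1+o(1)).
$$

For the last equality, substitute $t=s/D_0k^2$ and use $\int_0^\infty(1-e^{-s})s^{-3/2}ds=2\sqrt\pi$. Dominated convergence applies because (T) and Eq. (10) bound the numerator by $K\min(1,s)$.

Given $\delta>0$, we integrate Eq. (21) over $|k|<k_0$, with $k_0$ small and independent of $\eta$. As $\eta\to0$,

$$
\int\frac{d\mu_{\mathcal O}}{\sqrt{|\omega|+\eta}}
\ge(1-\delta)\int_{-k_0}^{k_0}\frac{dk}{2\pi}\,\frac{\chi[\mathcal O'(\varepsilon)]^2}{\sqrt\eta+\sqrt{2D_0}\,|k|}
=(1-\delta)\frac{\chi[\mathcal O'(\varepsilon)]^2}{2\pi\sqrt{2D_0}}\log\frac1\eta+O(1).
$$

The left-hand side equals $\frac12\int_0^\infty M(\omega)(\omega+\eta)^{-3/2}d\omega$. If $M(\omega)\le a\sqrt\omega$ for all small $\omega$, this is at most $\frac a2\log(1/\eta)+O(1)$. Comparing the logarithms and letting $\delta\to0$ proves Eq. (7). ∎

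For comparison, the hydrodynamic tail $C(t)\simeq\chi[\mathcal O'(\varepsilon)]^2/\sqrt{4\pi D_0t}$ corresponds to twice the right-hand side of Eq. (7).

Equation (7) also constrains observables of every overlap order. Suppose that $\mathcal O$ has order $m$ at $\varepsilon_0$, and that the hypotheses hold near $\varepsilon_0$ with $D_0$ bounded. Then the amplitude of the $1/\sqrt\omega$ singularity of $|f_{\mathcal O}(\varepsilon,\omega)|^2$, measured by the left-hand side of Eq. (7), cannot vanish faster than $(\varepsilon-\varepsilon_0)^{2m-2}$.

## VI. Violations of the relaxation-overlap inequality

In this section $d=1$ and $\beta=0$, so autocorrelators are real. We write $C_X(t)=\langle X(t)X\rangle$.

### A. Diffusive chains

Let the $h_x$ be real matrices in a product basis. This holds for the tilted-field Ising chain of Ref. [2]. Every Gibbs state is then invariant under transposition, and $X(t)^{\mathsf T}=X^{\mathsf T}(-t)$.

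Let $\mathcal O$ be a real observable and $I$ a purely imaginary one, so that $\mathcal O^{\mathsf T}=\mathcal O$ and $I^{\mathsf T}=-I$. Then $\langle I\rangle=0$ at every temperature, and

$$
\langle\mathcal O(t)I\rangle=\langle I^{\mathsf T}\mathcal O(t)^{\mathsf T}\rangle=-\langle I(t)\mathcal O\rangle .
$$

For real $\lambda$, the observable $\mathcal O+\lambda I$ therefore has the same diagonal function as $\mathcal O$. Its autocorrelator is exactly

$$
C_{\mathcal O+\lambda I}(t)=C_{\mathcal O}(t)+\lambda^2C_I(t). \tag{22}
$$

We use two kinds of imaginary observable. The first is the time derivative $\dot X=i[H,X]$ of a real observable, for which $C_{\dot X}=-C_X''$.

The second is the energy current $j_x=i\sum_{y<x\le y'}[h_y,h_{y'}]$. It obeys $\dot h_x=j_x-j_{x+1}$, and so

$$
\partial_t^2\langle h_x(t)h_0\rangle=\langle(j_{x+1}+j_{x-1}-2j_x)(t)\,j_0\rangle .
$$

Multiplying by $|x|$ and summing by parts gives

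$$
C_j(t)=\tfrac12R''(t),\qquad R(t)=\sum_x|x|\,\langle h_x(t)h_0\rangle . \tag{23}
$$

Normal diffusion gives $R(t)\simeq2\chi\sqrt{D_0t/\pi}$, where $\simeq$ means that the ratio tends to one. Because $\sqrt t$ is concave, the current has a negative tail.

To avoid differentiating an asymptotic formula, we use a smoothed notion of tail. We write $F(t)\approx a\,t^{-\nu}$ if, for every smooth $\psi$ with compact support in $(0,\infty)$,

$$
\lim_{T\to\infty}T^\nu\int\psi(s)F(Ts)\,ds=a\int\psi(s)s^{-\nu}ds .
$$

The relation $\simeq$ implies $\approx$. Two integrations by parts show that $F\approx a\,t^{-\nu}$ implies $F''\approx a\nu(\nu+1)t^{-\nu-2}$.

If $F\approx0\cdot t^{-m/2}$, then $F$ has no tail $a\,t^{-\nu}$ with $a\ne0$ and $\nu\le m/2$. Nor is it eventually bounded below by a positive multiple of $t^{-m/2}$. An autocorrelator of overlap order $m$ with this property violates Eq. (2).

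**Theorem 3.** *Consider a real chain, and let $b$ be as in Eq. (8).*

*(a) Suppose that $R(t)\simeq2\chi\sqrt{D_0t/\pi}$. Let $\mathcal O$ be real, of order $3$, with $C_{\mathcal O}\simeq a\,t^{-3/2}$ and $a>0$. Then $\mathcal O+\lambda j$ has order $3$, and*

$$
C_{\mathcal O+\lambda j}\approx(a-\lambda^2b)\,t^{-3/2}.
$$

*(b) Let $m\ge5$. Let $\mathcal O$ and $X$ be real, with $\mathcal O$ of order $m$. Suppose that $C_{\mathcal O}\simeq a\,t^{-m/2}$ and $C_X\simeq a'\,t^{-(m-4)/2}$, with $a,a'>0$. Then $\mathcal O+\lambda\dot X$ has order $m$, and*

$$
C_{\mathcal O+\lambda\dot X}\approx\left[a-\tfrac14\lambda^2a'(m-2)(m-4)\right]t^{-m/2}.
$$

*(c) Suppose only the linear diffusive tails $C_h\simeq\chi(4\pi D_0t)^{-1/2}$ and $C_j\simeq-b\,t^{-3/2}$. For any $m\ge3$, take a ladder of $m$ uncoupled copies of the chain. The observable on one rung*

$$
\mathcal O=\left(h^{(1)}h^{(2)}h^{(3)}+\frac{\chi}{\sqrt{2\pi}\,D_0}\,j^{(1)}\right)h^{(4)}\cdots h^{(m)}
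$$

*has order $m$, and $C_{\mathcal O}(t)=o(t^{-m/2})$.*

*Thus Eq. (2) is violated in (c), and for a suitable real $\lambda$ in (a) and (b).*

*Proof.* For (a), Eq. (23) and the differentiation rule give $C_j\approx-b\,t^{-3/2}$. The claim follows from Eq. (22). Part (b) follows in the same way from $C_{\dot X}=-C_X''$.

For (c), both the state and the dynamics factorize over the legs. The thermal expectation of $\mathcal O$ is $(\varepsilon/m)^m$, where $\varepsilon$ is the energy per rung, so the overlap order is $m$. The cross terms in the autocorrelator vanish because $\langle h^{(2)}\rangle=0$. Hence

$$
C_{\mathcal O}=\left(C_h^3+\frac{\chi^2}{2\pi D_0^2}\,C_j\right)C_h^{m-3}.
$$

The leading terms in the bracket cancel, since $\chi^3(4\pi D_0)^{-3/2}=\chi^2b/(2\pi D_0^2)$. ∎

Part (a) applies directly to the Ising chain of Ref. [2]. That work reports a $t^{-3/2}$ tail for the real observable $S_1^xS_2^xS_3^x$, which has $m=3$. A decay with the same exponent is reported for the current of this model in Ref. [6]. If the chain is diffusive and the first tail is asymptotically correct, then $S_1^xS_2^xS_3^x+\sqrt{a/b}\,j$ violates the inequality.

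Saturation for one such observable is therefore incompatible with validity for all observables. In particular, the monotonic approach to the plateau assumed in Ref. [2] cannot hold for every observable. The violations need one tuned coefficient, and they do not conflict with the numerical data of Ref. [2].

### B. Ballistic chains

Theorem 3 assumes diffusion. For $z=1$, where (T) holds automatically, there are unconditional examples. They are lattice analogues of the exception for conformal field theories noted in Ref. [2].

Take two uncoupled XX chains, written in terms of fermions $\alpha_k$ and $\zeta_q$ with dispersion $\cos k$ and $\cos q$. Colons denote subtraction of the $\beta=0$ average, and all integrals run over the Brillouin zone. For an integer $n\ge1$, define

$$
\mathcal O_1=\int U_1\,{:}\alpha_k^\dagger\alpha_{k'}{:}\,,\qquad
\mathcal O_2=\int U_2\,{:}\alpha_k^\dagger\alpha_{k'}{:}\,{:}\zeta_q^\dagger\zeta_{q'}{:}\,,
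$$

with kernels

$$
\begin{aligned}
U_1&=(\sin k\,\sin k')^n(\cos k+\cos k'),\\
U_2&=(\sin k-\sin q)^n(\sin k'-\sin q')^n(\cos k+\cos k')(\cos q+\cos q').
\end{aligned}
$$

The kernels are real trigonometric polynomials, symmetric under exchange of primed and unprimed momenta. Both observables are therefore Hermitian and strictly local.

The occupation of mode $k$ differs from $1/2$ by $-\frac\beta4\cos k+O(\beta^3)$. To leading order,

$$
\langle\mathcal O_1\rangle\propto\beta\int\sin^{2n}k\,\cos^2k,\qquad
\langle\mathcal O_2\rangle\propto\beta^2\int(\sin k-\sin q)^{2n}\cos^2k\,\cos^2q .
$$

The overlap orders are thus $1$ and $2$.

For $\mathcal O_2$, Wick's theorem gives $C(x,t)\propto\int U_2^2\,e^{i\Phi}$, with

$$
\Phi=t(\cos k-\cos k'+\cos q-\cos q')-x(k-k'+q-q').
$$

We have $(\partial_k-\partial_q)\Phi=-t(\sin k-\sin q)$, independently of $x$. Each integration by parts along $\partial_k-\partial_q$ gains a factor $1/t$ and uses at most two of the $2n$ powers of $\sin k-\sin q$ in $U_2^2$. Hence $P(t)=O(t^{-n})$, and Eq. (9) gives $N(t)=O(t^{1-n})$.

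For $\mathcal O_1$, the same argument with $\partial_k$ at $x=0$ gives $C(t)=O(t^{-n})$.

Since $n$ is arbitrary, part (a) of Theorem 1 fails for $\mathcal O_1$, which has $dm=z$. Parts (b) and (c) fail for $\mathcal O_2$, which has $d(m-1)=z$. For $d=z=1$, none of the three ranges in Theorem 1 can be enlarged.

## VII. Conclusion

We have shown that the spreading of energy, together with thermal clustering, forces slow relaxation of other local observables. The resulting bounds relate both the exponent and the amplitude of the tail to derivatives of the diagonal ETH function. In one dimension they apply at any non-zero temperature. In diffusive chains, the inequality (2) breaks down from $m=3$ onwards, because observables that are odd under time reversal leave $\mathcal O(\varepsilon)$ unchanged and can carry negative tails.

### A. Perspectives

The proof of Theorem 1 uses the energy only through (S), (T) and the sums $\kappa_n$. It applies unchanged to any local conserved density satisfying (T), with $G=\kappa_m^2/\chi^m$. This includes finite-range systems with several charges.

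Several questions remain open. Condition (T) with $z>1$ is a hypothesis, and we do not prove diffusion in any model. We obtain lower bounds and do not prove that they are saturated. Power-law interactions are not treated.

For $m=2$ in a diffusive chain, we control the peak and the total weight of the profile. This gives $\nu\le1$ at $x=0$ whenever $P(t)\le K|C(t)|$ at late times. Without that condition we have not proved the statement at $x=0$, and we have not proved the logarithmic singularity predicted in Ref. [2].

Finally, the cancellations of Theorem 3 are arranged only at $x=0$. We conjecture that in diffusive systems Eq. (2) holds for every $m$ once $C(t)$ is replaced by $P(t)$.

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, J. Phys. A **32**, 1163 (1999).

[2] L. Capizzi, J. Wang, X. Xu, L. Mazza, and D. Poletti, *Hydrodynamics and the eigenstate thermalization hypothesis*, arXiv:2405.16975.

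[3] J. Wang, L. Capizzi, D. Poletti, and L. Mazza, *Ergodicity and hydrodynamics: from quantum to classical spin systems*, arXiv:2509.04098.

[4] J. Wang, M. K. Joshi, L. Capizzi, R. Blatt, C. F. Roos, L. Mazza, and D. Poletti, *Observation of universal hierarchical relaxation in a quantum simulator*, arXiv:2609.29817.

[5] L. V. Delacrétaz, *Heavy operators and hydrodynamic tails*, arXiv:2006.01139.

[6] J. Wang, R. Mishra, T.-H. Yang, L. V. Delacrétaz, and S. Pappalardi, *Eigenstate thermalization hypothesis correlations via non-linear hydrodynamics*, arXiv:2505.06869.

[7] P. Penc and F. H. L. Essler, arXiv:2507.13867; F. H. L. Essler and P. Penc, arXiv:2607.25938.

[8] P. Mazur, Physica **43**, 533 (1969).

[9] T. Prosen, *Lower bounds on high-temperature diffusion constants from quadratically extensive almost conserved operators*, arXiv:1310.8629.

[10] D. Ampelogiannis and B. Doyon, *Rigorous bound on hydrodynamic diffusion for chaotic open spin chains*, arXiv:2501.07749.

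[11] B. Doyon, *Diffusion and superdiffusion from hydrodynamic projections*, J. Stat. Phys. **186**, 25 (2022).

[12] H. Kim, M. C. Bañuls, J. I. Cirac, M. B. Hastings, and D. A. Huse, Phys. Rev. E **92**, 012128 (2015).

[13] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[14] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera, and J. Eisert, Phys. Rev. X **4**, 031019 (2014).

[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[16] A. Connes, Ann. Math. **104**, 73 (1976).

[17] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer), Secs. 2.5 and 5.3.

[18] P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).
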